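\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Bimodule projections without weak* continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an idempotent theorem for masa bimodule maps that need not be
normal. Every bounded bimodule projection on $B(\cl H)$ agrees on all
pseudo-integral operators with a finite signed sum of contractive ones,
and one summand suffices below norm $2/\sqrt3$. On the whole of
$B(\cl H)$ this fails at every norm greater than $1$. We also disprove
the conjecture of Katavolos and Paulsen on the commutator ideal, and show
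that their problem on pointwise symbols is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cl D$ be a masa on a separable Hilbert space $\cl H$. By a
\textbf{bimodule projection} we mean a bounded idempotent
$\cl D$-bimodule map on $B(\cl H)$. Much is known about the normal, that
is w*-continuous, ones. Solel \cite{sol} showed that the range $\cl M$ of
a normal contractive bimodule projection is a sub-TRO:
$\cl M\cl M^*\cl M\subseteq\cl M$. Katavolos and Paulsen \cite{kp}
identified these ranges as sums of full corners and, extending a result
of Livshits \cite{liv}, proved that a normal bimodule projection of norm
less than $2/\sqrt3$ is contractive. They asked whether, for a discrete
masa, the contractive projections generate all the bounded ones. Beke,
Goh, Hatami, Jaffe and Naylor \cite{beke} recently answered this: every
idempotent Schur multiplier is a finite signed sum of contractive ones.

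A continuous masa has many bimodule projections that are not normal,
beginning with the conditional expectations onto $\cl D$. Its bimodule
maps no longer commute \cite{hw}, and Paulsen \cite{pa}, refuting a
conjecture of Solel, found a contractive bimodule projection whose range
is not a sub-TRO.

We show that the structure theory nevertheless survives on a large
subalgebra. Let $\cl R$ be the norm closure of the pseudo-integral
operators. This C*-algebra contains the compact operators, the bounded
composition operators and all normalizers of $\cl D$. Our main result,
Theorem \ref{main}, says that for \emph{every} bimodule projection $P$
there are contractive bimodule projections $Q_1,\dots,Q_L$ with
\[
P|_{\cl R}=\sum_{j=1}^L\pm Q_j|_{\cl R},\qquad L\le\exp(C\|P\|^4),
\]
where $C$ is an absolute constant. If $\|P\|<2/\sqrt3$, one summand
suffices and $P(\cl R)$ is a sub-TRO, so Solel's conjecture is true on
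$\cl R$. One cannot replace $\cl R$ by $B(\cl H)$. For a continuous
masa, every number greater than $1$ is the norm of a bimodule projection
outside the closed linear span of the contractive ones (Theorem
\ref{span}). In particular the gap in norms disappears, which answers a
question in \cite{kp}.

In the second section we attach a symbol to every bimodule map. The third
section contains the main work, and the fourth deduces the results above.
The discrete theorem cannot simply be applied to the symbol, which is not
in general a function and whose pieces must be realized by contractions
on $B(\cl H)$. Instead we work with nets of Hilbert space valued
functions, over all couplings of the underlying measure space at once.
The strategy of subtracting averages to shorten the vectors in a
factorization, while tolerating almost integer values, comes from Goh and
Hatami \cite{gh}, following Green and Sanders \cite{gs}.

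The last section settles the problems in \cite[Section 4]{kp}. The
C*-algebra $\cl B$ generated by the normalizers contains the compact
operators. The bimodule maps that vanish on $\cl B$ form an ideal
strictly larger than the closed commutator ideal, contrary to the
conjecture made there. Finally, whether each bimodule map acts on
composition operators through a single function of two variables cannot
be decided in ZFC.

\section{A Functional Calculus for all Module Maps}

We take $\cl H=L^2(X,\mu)$ and $\cl D=L^\infty(X,\mu)$, where $(X,\mu)$
is a standard probability space. Write $\cl K$ for the compact operators
and $\cl A$ for the algebra of bounded $\cl D$-bimodule maps on
$B(\cl H)$. Such maps satisfy $\|\Phi\|_{cb}=\|\Phi\|$ by \cite{smi}.
Limits in $\cl A$ refer to the point-w* topology, in which closed balls
are compact and $\Phi\mapsto\Phi\Psi$ is continuous. We use three known
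facts.

(a) If $f,g:X\to\ell^2$ are bounded Borel functions, then
$T\mapsto\sum_nM_{f_n}TM_{\bar g_n}$ is a normal element of $\cl A$ of
norm at most $\sup\|f\|\sup\|g\|$. Its symbol is the function
$\ip{f(s),g(t)}$. All normal elements arise in this way
\cite[Section 3]{kp}.

(b) Every $\Phi\in\cl A$ is the limit of a net of such maps, given by
finite sums with $\|f\|\le1$ and $\|g\|\le\|\Phi\|$. Indeed, by Effros
and Kishimoto \cite{ek}, $\cl A$ is the normal Haagerup tensor product of
$\cl D$ with itself, in whose unit ball that of $\cl D\otimes_h\cl D$ is
w*-dense.

(c) Every $\Phi\in\cl A$ is uniquely $\Phi_n+\Phi_s$, with
$\Phi_n\in\cl A$ normal and $\Phi_s$ \emph{singular}, that is, zero on
$\cl K$. For a normal functional $\omega$ we have
$\|\omega\Phi\|=\|\omega\Phi_n\|+\|\omega\Phi_s\|$. Every $\Phi$ leaves
$\cl K$ invariant \cite{kp}, so the singular maps form an ideal. The
normal maps are central \cite{hw}.

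Call a complex Borel measure $\sigma$ on $X\times X$ \emph{admissible} if
$\int|\eta(s)\xi(t)|\,d|\sigma|\le c\|\xi\|\|\eta\|$ for some $c$ and all
Borel $\xi,\eta\in\cl H$. This holds when both marginals of $|\sigma|$
are at most $c\mu$, and it forces them to be absolutely continuous. The
\textbf{pseudo-integral operator} $T_\sigma$ (see \cite{arv,sou}) is
defined by
\[
\ip{T_\sigma\xi,\eta}=\int\xi(t)\overline{\eta(s)}\,d\sigma(s,t),
\]
and $\cl R$ is the norm closure of the space of these operators.
Hilbert--Schmidt operators are pseudo-integral. So are bounded weighted
composition operators, and hence the normalizers of $\cl D$. A change of
representation of $\cl D$ is itself a weighted composition, so $\cl R$
does not depend on the representation.

In what follows a \emph{space} is a standard probability space, and a
\emph{morphism} is a Borel map between spaces under which inverse images
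of null sets are null. A non-null Borel subset of a space is a space with
its normalized measure. We write composition as juxtaposition. Statements
about functions and subsets, including the words ``largest'' and
``nowhere'', are understood up to null sets.

\begin{defn}
A \textbf{symbol} $\phi$ assigns to every space $\Omega$ and every pair
of morphisms $x,y:\Omega\to X$ an element $\phi(x,y)\in L^\infty(\Omega)$,
in such a way that $\phi(xq,yq)=\phi(x,y)\circ q$ for every morphism $q$
into $\Omega$.
\end{defn}

This is an analogue of \v Sre\u\i der's generalized functions \cite{sre}.
Symbols form a commutative algebra, and we say that they converge if they
converge w* at every pair $x,y$. Every bounded Borel function on
$X\times X$ defines a symbol. For admissible $\sigma$, let $\phi\sigma$
be $\sigma$ multiplied by the value of $\phi$ at the two coordinate maps
of $(X\times X,|\sigma|/\|\sigma\|)$.

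\begin{prop}\label{calc}
For each $\Phi\in\cl A$ there is a unique symbol $\Gamma(\Phi)$ with
$\Phi(T_\sigma)=T_{\Gamma(\Phi)\sigma}$ for all admissible $\sigma$. The
map $\Gamma$ is a homomorphism that extends the calculus in \emph{(a)},
is continuous on bounded sets, and satisfies $|\Gamma(\Phi)|\le\|\Phi\|$.
Its kernel consists of the maps that vanish on $\cl R$.
\end{prop}

\begin{proof}
For normal $\Phi$ the formula follows from (a) by dominated convergence.
In general let $\Phi_i\to\Phi$ as in (b), with symbols $\phi_i$. Fix
$x,y:\Omega\to X$, and let $d_x,d_y$ be the densities of their laws. The
bounded functions $w$ supported where $d_x\circ x$ and $d_y\circ y$ are
bounded are dense in $L^1(\Omega)$. For such $w$, the image $\sigma_w$ of
$w\,d\omega$ under $(x,y)$ is admissible, and
$\int w\,\phi_i(x,y)=\ip{\Phi_i(T_{\sigma_w})1,1}$. As
$|\phi_i|\le\|\Phi\|$, the net $\phi_i(x,y)$ has a w*-limit, determined
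by
\[
\int w\,\Gamma(\Phi)(x,y)=\ip{\Phi(T_{\sigma_w})1,1}.
\]
This gives the bound and the continuity. Composition with a morphism is
w*-continuous, so $\Gamma(\Phi)$ is a symbol, and the formula for
$\Phi(T_\sigma)$ passes to the limit. Any symbol satisfies
$\int w\,\phi(x,y)=\ip{T_{\phi\sigma_w}1,1}$ for $w\ge0$ as above, and so
is determined by its action. The remaining assertions follow.
\end{proof}

We next identify the building blocks.

\begin{prop}\label{block}
For a $\{0,1\}$-valued symbol $\psi$ the following are equivalent:
\begin{enumerate}
\item $\psi$ is the symbol of a contraction;
\item $\psi$ is the symbol of a contractive bimodule projection;
\item each $\psi(x,y)$ is a limit in measure of functions $\chi_E(x,y)$,
where $E=\bigcup_m I_m\times J_m$ and each of $\{I_m\}$, $\{J_m\}$ is a
finite family of disjoint Borel sets.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) holds, the contractions with symbol $\psi$ form a nonempty compact
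semigroup whose multiplication is continuous in one variable. By Ellis's
lemma \cite{ell}, which is used similarly in \cite{pa}, it contains an
idempotent. Thus (1) and (2) are equivalent.

Assume (1) and fix $x,y$. By (b) and Mazur's theorem, $\psi(x,y)$ is an
$L^1$-limit of functions $\ip{fx,gy}$, with $f,g$ taking values in a
finite-dimensional unit ball. Taking real parts and adding two
coordinates, we may assume that their values are real unit vectors.
Choose $k$ independent uniformly random hyperplanes through $0$, and let
$E$ consist of the $(s,t)$ for which none separates $f(s)$ from $g(t)$.
This set has the required form, and it contains $(s,t)$ with probability
$(1-\pi^{-1}\arccos\ip{f(s),g(t)})^k$. As $\ip{fx,gy}\to\psi(x,y)$, the
expectation of $\|\chi_E(x,y)-\psi(x,y)\|_1$ therefore has upper limit at
most $2^{-k}$. This proves (3).

Conversely, finitely many pairs $x,y$ can be combined on a disjoint union
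of spaces. So (3) makes $\psi$ a limit of symbols of contractions, and
these form a closed set by compactness.
\end{proof}

We call such a $\psi$ a \textbf{block symbol}. If $S\subseteq X$ is
Borel, then $\chi_S(x)\psi(x,y)$ is again a block symbol.

\section{Almost Integral Fields}

Throughout this section we fix $\Phi\in\cl A$ with integer-valued symbol,
and $\gamma\ge\max(1,\|\Phi\|)$. Regard $\ell^2$ as a real Hilbert space.
By (b) there are Borel functions $u_i,v_i:X\to\ell^2$ with $\|u_i\|\le1$
and $\|v_i\|\le\|\Phi\|$ such that $\ip{u_i(s),v_i(t)}\to\Gamma(\Phi)$.
Fix an ultrafilter $\cl U$ on the index set that contains its tails.

A \textbf{field} on a space $\Omega$ is a family $w=(w_i)$ of Borel
functions $\Omega\to\ell^2$ whose norms are dominated by one finite Borel
function. It is \emph{bounded} if this function can be taken constant. We
put
\[
\ip{w,w'}=\text{w*-}\lim_{\cl U}\ip{w_i,w'_i},\qquad |w|=\ip{w,w}^{1/2},
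\]
the limit being taken on each set where both fields are bounded. The Gram
matrix of finitely many fields is positive almost everywhere, so
Euclidean geometry applies pointwise. Fields can be multiplied by real
Borel functions, composed with morphisms and patched along countable
partitions, and the inner product respects these operations. In this
notation
\[
\Gamma(\Phi)(x,y)=\ip{ux,vy}.
\]

Fields can also be averaged. Let $p:\Omega\to Z$ be measure preserving,
with disintegration $(\nu_z)$. For a morphism $q:Z'\to Z$, the fibre
product $Z'\times_Z\Omega$ carries the measure
$\int\delta_{z'}\times\nu_{q(z')}\,dz'$, and its two projections are
morphisms, which we suppress from the notation. The \emph{average} of a
bounded field $w$ on $\Omega$ is the field
$\bar w_i(z)=\int w_i\,d\nu_z$ on $Z$. For fields $t$ on $Z'$ and $a$ on
$Z$,
\begin{align}
\ip{t,\bar wq}(z')&=\int\ip{t,w}(z',\omega)\,d\nu_{q(z')}(\omega),
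\label{fub}\\
|a-\bar w|^2(z)&\le\int|ap-w|^2\,d\nu_z.\label{jen}
\end{align}
Both hold for each $i$, and they pass to the limit because conditional
expectations are w*-continuous. If $p$ is only a morphism, its law is
equivalent to the measure on some subset of $Z$, which we call its
\emph{image}. An equivalent change of measure on $\Omega$ makes $p$
measure preserving onto its image, and the average is then a field there.

\begin{defn}
Let $0\le\varepsilon\le1/8$. A field $w$ on $Z$ is
\textbf{$\varepsilon$-integral} if, for all morphisms $x:\Omega\to X$ and
$q:\Omega\to Z$, the function $\ip{ux,wq}$ is within $\varepsilon$ of an
integer-valued function, which we denote by $[x,wq]$. It is
\textbf{almost integral} if it is $\frac18$-integral. Two almost integral
fields $w,w'$ are \textbf{equivalent} if $[x,wq]=[x,w'q]$ for all $x,q$.
\end{defn}

These properties are preserved by composition and patching. Hence there
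is a largest subset $\{w\sim w'\}$ of $Z$ on which $w$ and $w'$ are
equivalent. The field $v$ is $0$-integral. Our first lemma is the source
of all the contractions that we need.

\begin{lemma}\label{equal}
Let $w,w'$ be almost integral fields on $Z$.
\begin{enumerate}
\item[(i)] $|w-w'|\ge3/4$ off $\{w\sim w'\}$.
\item[(ii)] $\{wq\sim w'q\}=q^{-1}\{w\sim w'\}$ for every morphism $q$.
\item[(iii)] If $Z=X$, then $(x,y)\mapsto\chi_{\{wx\sim w'y\}}$ is a
block symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $|w-w'|<3/4$, the integers $[x,wq]$ and $[x,w'q]$ differ by less
than $1$. This proves (i).

Given $\eta>0$, we construct $w^\eta$, equivalent to $w$, which is
\emph{$\eta$-minimal}: $|t|^2\ge|w^\eta q|^2-\eta$ whenever $q$ is a
morphism and $t$ is equivalent to $wq$. Let $r$ be the essential infimum
of $|a|^2$ over the fields $a$ on $Z$ equivalent to $w$. Patching gives
one of them, $w^\eta$, with $|w^\eta|^2\le r+\eta$. Suppose that
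$|t|^2<r\circ q$ on a non-null set. Restrict to a non-null part of it on
which $t$ is bounded, and average along $q$. By \eqref{fub}, the field
$\bar t$ is almost integral and equivalent to $w$ on the image, and by
\eqref{jen} it satisfies $|\bar t|^2<r$. Patching it with $w$ contradicts
the definition of $r$.

On $\{w\sim w'\}$ the midpoint of $w^\eta$ and $w'^\eta$ is equivalent to
both, so the parallelogram law gives $|w^\eta-w'^\eta|^2\le4\eta$ there.
Together with (i), this shows that
\begin{equation}\label{gauss}
\chi_{\{w\sim w'\}}=\lim_{\eta\to0}
\exp\bigl(-\eta^{-1/2}|w^\eta-w'^\eta|^2\bigr)\quad\text{in }L^\infty(Z).
\end{equation}
Composition preserves $\eta$-minimality, so (ii) follows.

By \eqref{gauss} and compactness, (iii) reduces to showing that
$\exp(-\lambda|ax-by|^2)$ is the symbol of a contraction, for all fields
$a,b$ on $X$ and all $\lambda>0$. For $\tau>0$ the Gaussian kernels
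$\exp(-\tau\|a_i(s)-b_i(t)\|^2)$ are inner products of unit vectors, so
they define normal contractions. Let $\Psi_\tau$ be their limit along
$\cl U$. If $R$ dominates $ax-by$, then
\[
\bigl|\Gamma(\Psi_\tau)(x,y)-1+\tau|ax-by|^2\bigr|\le\tau^2R^4 .
\]
Thus the symbols of the contractions $(\Psi_{\lambda/n})^n$ converge
boundedly almost everywhere to $\exp(-\lambda|ax-by|^2)$, and any cluster
point will do.
\end{proof}

An average of an almost integral field need not be almost integral. This
can be repaired by averaging over a fixed proportion of each fibre.

\begin{lemma}\label{avg}
Let $p:\Omega\to Z$ be measure preserving, and let $w$ be a bounded
$\varepsilon$-integral field on $\Omega$ with $|w|\le\gamma$. Let
$0<\theta\le\frac18-\varepsilon$ and
$\delta=(\theta/(17\gamma))^{9\gamma^2}$. There is a Borel set
$B\subseteq\Omega$ with $\nu_z(B)\ge\delta$ such that the field
$m(z)=\nu_z(B)^{-1}\int_Bw\,d\nu_z$ is $(\varepsilon+\theta)$-integral.
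\end{lemma}

\begin{proof}
Put $\beta=\theta/(6\gamma)$ and $\kappa=1/(8\log(e/\beta))$. Let $G$ be
a Borel version, with $|G|\le\gamma^2$, of the inner product of the two
copies of $w$ on $\Omega\times_Z\Omega$. For a Borel set $C$ with
$\nu_z(C)>0$, put
\[
M_z(C)=\frac1{\nu_z(C)^2}\iint_{C\times C}G\,d\nu_z\,d\nu_z,\qquad
F_z(C)=M_z(C)+\kappa\log\nu_z(C).
\]
For each $z$, the supremum of $F_z$ is unchanged if $C$ is confined to a
fixed countable algebra generating the Borel sets. Let $B_z$ be the first
member of this algebra with $F_z(B_z)>\sup F_z-\beta/8$, and let $B$ be
the Borel set that agrees with $B_z$ on the fibre over $z$. Since
$F_z(\Omega)=|\bar w|^2(z)\ge0$, we have
$\kappa\log\nu_z(B)\ge-9\gamma^2/8$. Hence
$\nu_z(B)\ge(\beta/e)^{9\gamma^2}\ge\delta$.

Take morphisms $x:Z'\to X$ and $q:Z'\to Z$, and let $k$ be a Borel
version of $[x,w]$ on $Z'\times_Z\Omega$. For $z'\in Z'$, let $\nu$ be
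$\nu_{q(z')}$ conditioned on $B$. Given $l\in\bb Z$, put
\[
B^+=B\cap\{k(z',\cdot)>l\},\qquad B^-=B\setminus B^+,\qquad
\alpha=\nu(B^+).
\]
On the part of $Z'$ where $0<\alpha<1$, the averages $m^\pm$ of $w$ over
$B^\pm$ are fields, and $mq=\alpha m^++(1-\alpha)m^-$. Formula
\eqref{fub}, applied to the fields $\chi_{B^\pm}w$ over $Z'$, gives
$\ip{ux,m^+-m^-}\ge3/4$. Applied twice it gives
$|m^\pm|^2=M_{q(z')}(B^\pm)$, and likewise $|mq|^2=M_{q(z')}(B)$. By the
choice of $B$,
\begin{align*}
\tfrac12\alpha(1-\alpha)&\le\alpha(1-\alpha)|m^+-m^-|^2
=\alpha|m^+|^2+(1-\alpha)|m^-|^2-|mq|^2\\
&\le\frac\beta8+\kappa\Bigl(\alpha\log\frac1\alpha
+(1-\alpha)\log\frac1{1-\alpha}\Bigr).
\end{align*}
With $b=\min(\alpha,1-\alpha)$ this yields
$\frac14\le\frac{\beta}{8b}+\kappa\log(e/b)$, which forces $b\le\beta$.

For almost every $z'$ this holds for all $l$. So if $l$ is an integer
median of $k(z',\cdot)$ under $\nu$, then $\nu\{k\ne l\}\le2\beta$. Since
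$|k|\le9\gamma/8$, formula \eqref{fub} gives
$|\ip{ux,mq}-l|\le\varepsilon+6\gamma\beta=\varepsilon+\theta$.
\end{proof}

Say that an almost integral field $w$ on $X$ has \textbf{degree less than
$N$} if there are no morphisms $x,y_1,\dots,y_N:\Omega\to X$ for which
the functions $[x,wy_j]$ are nowhere zero and the fields $wy_j$ are
pairwise nowhere equivalent. For a matrix, this says that each row is
nonzero on fewer than $N$ distinct columns.

\begin{lemma}\label{degree}
Let $w$ have degree less than $N$, where $N\ge2$. There are block symbols
$\psi_r$ and Borel functions $n_r:X\to\bb Z$ such that, for all $x,y$,
\[
[x,wy]=\sum_{r=1}^{N-1}(n_r\circ x)\,\psi_r(x,y).
\]
If every $[x,wy]$ takes its values in a set containing $0$, so does every
$n_r$.
\end{lemma}

\begin{proof}
Call an almost integral field $a$ on a subset $S\subseteq X$ a
\emph{partner} if $[\mathrm{id},a]$ is nowhere zero and $ax$ is
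equivalent to $wy$ for some morphisms $x,y$ such that $x$ has image $S$.
Partners can be restricted, and they can be patched by taking disjoint
unions of spaces. No non-null set $S$ carries $N$ pairwise nowhere
equivalent partners. Otherwise, by Lemma \ref{equal}(ii), the fibre
product over $S$ of the spaces involved would contradict the degree bound.

Put $X_0=X$. Inductively, let $X_r$ be the largest subset of $X_{r-1}$
that carries a partner $a_r$ nowhere equivalent to any of
$a_1,\dots,a_{r-1}$, and extend $a_r$ by zero. Then $X_N$ is null. By
maximality, the domain of any partner $a$ is covered by the sets
$\{a\sim a_r\}$, $r<N$.

We claim that, for all $x,y:\Omega\to X$, the set where $[x,wy]\ne0$ is
covered by the sets $\{a_rx\sim wy\}$. If not, shrink $\Omega$ so that
$[x,wy]$ is nowhere zero and $wy$ is bounded and nowhere equivalent to
any $a_rx$. We may assume that $x$ is measure preserving onto its image
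$S$. Let $E\subseteq\Omega\times_S\Omega$ be the set where the two copies
of $wy$ are equivalent. It is not null, by the degree bound applied to
the $N$-fold fibre product. By Lemma \ref{equal}(ii) it is symmetric, and
it is transitive almost everywhere on the triple fibre product.

Approximating by rectangles from a countable algebra, we find Borel sets
$C,C'$ such that $E$ fills more than half of $C\times C'$, with respect
to $\nu_s\times\nu_s$, for a non-null set of $s$. Thus the set $B$ of
those $\omega$ whose section $E_\omega$ fills more than half of $C'$,
with respect to $\nu_{x(\omega)}$, is not null. Two points of $B$ in the
same fibre have sections that meet in positive measure, so
$B\times_SB\subseteq E$ by transitivity.

Let $a$ be the average of $wy$ along $x|_B$. For morphisms $x'$ into $X$
and $q$ into the image of $x|_B$, both defined on $Z'$, the integer
$[x',wy]$ is constant on almost every fibre of $Z'\times_SB\to Z'$. If
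$q=xq_0$ with $q_0:Z'\to B$, this constant is $[x',wyq_0]$. By
\eqref{fub}, then, $a$ is almost integral and $ax$ is equivalent to $wy$
on $B$. So $a$ is a partner nowhere equivalent to any $a_r$. This
contradiction proves the claim.

Put $n_r=[\mathrm{id},a_r]$ and $\psi_r(x,y)=\chi_{\{a_rx\sim wy\}}$,
which is a block symbol by Lemma \ref{equal}(iii). Where $\psi_r(x,y)=1$
we have $n_r\circ x=[x,wy]$. Where $[x,wy]\ne0$, this happens for exactly
one $r$. The formula follows, and the last assertion holds because $a_r$
is a partner on $X_r$.
\end{proof}

It remains to show that a field of large degree splits into shorter ones.

\begin{lemma}\label{split}
Let $w$ be an $\varepsilon$-integral field on $X$ with $|w|^2\le s$,
where $\frac14\le s\le\gamma^2$. Suppose that $\theta>0$ and
$2\varepsilon+2\theta\le\frac18$. Take $\delta$ from Lemma \ref{avg} and
put $N=2\lceil10/\delta\rceil$. Then $w=w_0+w_1+w_2$, where $w_0$ is
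$\varepsilon$-integral of degree less than $N$ with $|w_0|\le\gamma$, and
$w_1,w_2$ are $(2\varepsilon+2\theta)$-integral with
$|w_1|^2,|w_2|^2\le s-\frac14$.
\end{lemma}

\begin{proof}
Let $Y$ be the largest subset of $X$ that carries an
$(\varepsilon+2\theta)$-integral field $m$ with
\begin{equation}\label{short}
|m|^2\le s-\tfrac14,\qquad|w-m|^2\le s-\tfrac14 .
\end{equation}
Put $w_1=m$ and $w_2=w-m$ on $Y$, extend both by zero, and let
$w_0=\chi_{X\setminus Y}w$. Only the degree bound needs proof. Suppose
that $x,y_1,\dots,y_N:\Omega\to X$ violate it. The $y_j$ then take their
values outside $Y$. After shrinking $\Omega$ and relabelling, the fields
$wy_j$ are bounded and the integers $[x,wy_j]$, $j\le N/2$, all have the
same sign.

Apply Lemma \ref{avg} to the field $(\omega,j)\mapsto wy_j(\omega)$ on
$\Omega\times\{1,\dots,N/2\}$, over $\Omega$. After shrinking $\Omega$
again we obtain a fixed set $J$, with $|J|\ge10$, such that
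$c=|J|^{-1}\sum_{j\in J}wy_j$ is $(\varepsilon+\theta)$-integral. The
signs agree, so $|c|\ge|\ip{ux,c}|\ge7/8$. By Lemma \ref{equal}(i),
\[
V:=\frac1{|J|}\sum_{j\in J}|wy_j-c|^2
=\frac1{2|J|^2}\sum_{j,l\in J}|wy_j-wy_l|^2
\ge\frac12\cdot\frac9{10}\cdot\frac9{16}>\frac14 .
\]
Since $V+|c|^2\le s$, both $V$ and $|c|^2$ are at most $s-\frac14$.
Shrinking $\Omega$ once more, we have $|wy_j-c|^2\le s-\frac14$ for one
fixed $j$.

Now apply Lemma \ref{avg} to $c$ along $y_j$. It gives an
$(\varepsilon+2\theta)$-integral field on the image of $y_j$, which
satisfies \eqref{short} by \eqref{jen}. This image is non-null and
disjoint from $Y$, a contradiction.
\end{proof}

\section{Bounded Projections}

\begin{theorem}\label{main}
Let $P$ be a bimodule projection on $B(\cl H)$, or more generally an
element of $\cl A$ whose restriction to $\cl R$ is idempotent.
\begin{enumerate}
\item[(i)] There are contractive bimodule projections $Q_1,\dots,Q_L$ on
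$B(\cl H)$ such that $P=\sum_j\pm Q_j$ on $\cl R$. Here
$L\le\exp(C\|P\|^4)$ for an absolute constant $C$.
\item[(ii)] If $\|P\|<2/\sqrt3$, then $P$ agrees on $\cl R$ with a single
contractive bimodule projection, and $P(\cl R)$ is a sub-TRO of
$B(\cl H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{calc}, the symbol $\phi=\Gamma(P)$ is
$\{0,1\}$-valued. We may assume that it is nonzero, so that $\|P\|\ge1$.
We use the previous section with
\[
\Phi=P,\qquad d=\lceil4\|P\|^2\rceil,\qquad\gamma=\sqrt d/2,\qquad
\theta=2^{-d-4}.
\]
Apply Lemma \ref{split} to $v$, then to the two shorter fields that it
produces, and so on. After $j\le d$ rounds the remaining $2^j$ fields are
$(2^{j+1}-2)\theta$-integral and have squared length at most $(d-j)/4$.
So all the errors stay below $1/8$, and after $d$ rounds the remaining
fields have length zero.

Each splitting relates four almost integral fields, so the nearest
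integers add. Thus $\phi$ is a sum of fewer than $2^d$ symbols $[x,wy]$,
where $w$ has degree less than $N$ and $|w|\le\gamma$. Apply Lemma
\ref{degree} to each. As $|n_r|\le9\gamma/8$, every $n_r$ is a signed sum
of at most $3\gamma$ characteristic functions. Hence $\phi$ is a signed
sum of at most
\[
3\gamma\,2^dN\le66\gamma\,2^d\bigl(17\gamma\,2^{d+4}\bigr)^{9\gamma^2}
\le\exp(C\|P\|^4)
\]
block symbols. Propositions \ref{block} and \ref{calc} now give (i).

Suppose that $\|P\|<2/\sqrt3$, and let $x,x',y,y'$ be morphisms from one
space to $X$. The Gram matrix of $ux,ux',vy,vy'$ is positive, so the
$2\times2$ matrix of values of $\phi$ has Schur multiplier norm at most
$\|P\|$ almost everywhere. A $2\times2$ matrix with three entries $1$ and
one entry $0$ has multiplier norm $2/\sqrt3$ \cite{liv}. So $\phi$ has
the 3 of 4 property of \cite{kp}: where three of the four values are $1$,
so is the fourth. Consequently $\phi(x,y)=\phi(x,y')=1$ makes $vy$
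equivalent to $vy'$. Thus $v$ has degree less than $2$, and $\phi$ is a
block symbol by Lemma \ref{degree}.

Finally, $P(\cl R)$ is the closure of $\{T_\sigma:\phi\sigma=\sigma\}$.
Given admissible $\rho,\sigma,\tau$, disintegrate
$\rho=\int\rho^t\times\delta_t\,d\mu(t)$ and
$\tau=\int\delta_s\times\tau_s\,d\mu(s)$. By Fubini's theorem,
\[
T_\rho T_\sigma^*T_\tau=T_\pi,\qquad
\pi=\int\rho^t\times\tau_s\,d\bar\sigma(s,t),
\]
and the same calculation with $|\rho|,|\sigma|,|\tau|$ shows that $\pi$
is admissible. (This also shows that $\cl R$ is a C*-algebra.) Suppose
that $\phi$ fixes $\rho,\sigma,\tau$ and that $\pi\ne0$. Give $X^4$ the
normalized measure $d|\rho^t|(s')\,d|\tau_s|(t')\,d|\sigma|(s,t)$. The
laws of $(s',t)$, $(s,t)$ and $(s,t')$ are absolutely continuous with
respect to $|\rho|$, $|\sigma|$ and $|\tau|$, so $\phi$ is $1$ at these
three pairs. It is therefore $1$ at $(s',t')$, and $\phi\pi=\pi$.
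\end{proof}

If $P$ is normal, we may take normal parts in (i). Since
$\cl K\subseteq\cl R$, the identity then holds on all of $B(\cl H)$. So
the theorem contains the decomposition of \cite{beke} and the gap theorem
of \cite{kp}. We have not tried to optimize the bound on $L$.

\begin{corollary}
The bounded idempotent $\cl D$-bimodule maps on $\cl R$ form a Boolean
algebra, and it is generated by the contractive ones.
\end{corollary}

\begin{proof}
A bounded bimodule map on $\cl R$ is completely bounded \cite{smi}, and
so extends to an element of $\cl A$ \cite{wit}. Hence these maps commute,
and Theorem \ref{main} applies. A $\{0,1\}$-valued signed sum of
$\{0,1\}$-valued symbols is a Boolean combination of them.
\end{proof}

We now show that the theorem does not extend to $B(\cl H)$. For the rest
of the paper $\cl D$ is continuous. All such masas are unitarily
equivalent, so we may choose $X$ as we please. Let $\bb T=\bb R/\bb Z$
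and $e_k(t)=e^{2\pi ikt}$. Write $p_k$ for the projection onto
$\bb Ce_k$, and $U$ for multiplication by $e_1$.

\begin{lemma}\label{gaps}
Let $X=X_1\times\bb T$. Let $A_n$ be finite rank contractions on
$L^2(X_1)$, let $(\lambda_n)$ be a strictly increasing sequence of
integers with $\lambda_{n+1}-\lambda_n\to\infty$, and put
$T=\sum_nA_n\otimes p_{\lambda_n}$. Suppose that $\Psi\in\cl A$ is
singular and that the entries $S_{jk}$ of $S=\Psi(T)$, relative to the
basis $(e_k)$, lie in $L^\infty(X_1)$. Then the matrix $(S_{jk}(s))$ is
of trace class for almost every $s$.
\end{lemma}

\begin{proof}
Let $c=(c_{jk})$ be a finitely supported scalar matrix. Then
$\sum c_{jk}U^{-j}TU^k=\sum_nA_n\otimes c^{(n)}$, where the $c^{(n)}$ are
copies of $c$ that act on mutually orthogonal subspaces for large $n$. So
this operator has norm at most $\|c\|$ modulo $\cl K$. Apply $\Psi$ and
compress to $L^2(X_1)\otimes e_0$, to get
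$\|\sum c_{jk}S_{jk}\|\le\|\Psi\|\|c\|$. Now let $c$ run through the
matrices with entries in $\bb Q+i\bb Q$.
\end{proof}

We shall use Youngson's theorem \cite{you}. If $\Pi$ is a completely
contractive projection on a C*-algebra and $a$ lies in its range, then
$\Pi(aa^*T)=\Pi(aa^*\Pi(T))$ for every $T$, and
$\|\Pi(aa^*a)\|=\|a\|^3$.

\begin{theorem}\label{span}
Every real number greater than $1$ is the norm of a bimodule projection
that does not belong to the norm closed linear span of the contractive
bimodule projections.
\end{theorem}

\begin{proof}
In Lemma \ref{gaps} take $X_1=\{0,1\}^{\bb N}$ with its Haar measure and
$\lambda_n=2^n$, and let $A_n$ be the conditional expectation onto the
first $n$ coordinates. We claim that $Q_s(T)=0$ for every contractive
bimodule projection $Q$.

First, $Q_s$ is a contractive projection. Indeed, $Q_n$ is idempotent
because $Q$ preserves $\cl K$. For a normal functional $\omega$, fact (c)
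then gives
\[
\|\omega Q_n\|\ge\|\omega Q_nQ\|=\|\omega Q_n\|+\|\omega Q_nQ_s\|.
\]
Hence $Q_sQ_n=Q_nQ_s=0$, so $Q_s^2=Q_s$. Also $\|Q_s\|\le1$ by (c).

The operator $T$ commutes modulo $\cl K$ with every function of finitely
many coordinates of $X_1$. So $S=Q_s(T)$ commutes with
$L^\infty(X_1)\otimes1$, and Lemma \ref{gaps} applies. Suppose that
$S\ne0$. By Egorov's theorem there is a projection $r\in L^\infty(X_1)$
such that $a=(r\otimes1)S$ is nonzero and is a norm limit of finite
matrices over $L^\infty(X_1)$. Since each $A_n$ has finite rank, $a^*T$
is compact. But $a$ lies in the range of $Q_s$, so
\[
0=Q_s(aa^*T)=Q_s(aa^*S)=Q_s(aa^*a).
\]
This forces $a=0$, and the claim follows.

Let $E$ be a cluster point of the maps $Y\mapsto\sum_C\chi_CY\chi_C$ as
$n\to\infty$, where $C$ runs over the cylinders of length $n$ in $X_1$.
It is a contractive projection onto the commutant of
$L^\infty(X_1)\otimes1$. It annihilates the Hilbert--Schmidt operators,
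so it is singular, and $E(T)=0$ by the claim. Let $\Theta$ be a cluster
point of the maps $Y\mapsto U^{-\lambda_n}YU^{\lambda_n}$. Then
$\Theta(T)=1\otimes p_0$. For $\tau\ge0$ put
\[
P_\tau=E+\tau E\Theta(1-E).
\]
This is a singular bimodule projection, and $P_\tau(T)=\tau(1\otimes p_0)$.
The bounded linear map $\Phi\mapsto\Phi_s(T)$ thus vanishes on every
contractive bimodule projection, but not on $P_\tau$ when $\tau>0$.
Finally, $\|P_\tau\|$ is continuous and unbounded in $\tau$, and
$\|P_0\|=1$.
\end{proof}

\begin{remark}
The difference $P_\tau-E$ is the commutator of $E$ and $P_\tau$. We do
not know whether every bimodule projection is a signed sum of contractive
ones modulo the closed commutator ideal of $\cl A$.
\end{remark}

\section{Normalizers, Commutators and Pointwise Symbols}

Let $\cl B\subseteq\cl R$ be the C*-algebra generated by the normalizers
of $\cl D$. It is asked in \cite{kp} whether $\cl B$ contains compact
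operators. A standard spectral gap argument shows that it does; see
\cite{kim} for related approximation results.

\begin{prop}
$\cl K\subseteq\cl B$.
\end{prop}

\begin{proof}
Take $X=\{0,1\}^{\bb F_2}$. The shifts normalize $\cl D$, and they permute
the nonconstant Walsh functions freely. By Kesten's theorem \cite{kes},
the average of the shifts by the two generators and their inverses has
norm $\sqrt3/2$ on the orthogonal complement of the constants. Its powers
therefore converge in norm to the projection onto the constants. The
closed $\cl D$-bimodule generated by this projection is $\cl K$.
\end{proof}

So the two restriction maps of \cite{kp}, to $\cl B$ and to
$\cl B+\cl K$, are the same. Their kernel was conjectured there to be the
closed commutator ideal. We show that even the smaller ideal $\ker\Gamma$
is too large. The example is modelled on Rudin's weakly almost periodic
function that is not a uniform limit of Fourier--Stieltjes transforms
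\cite{rud}.

\begin{theorem}\label{comm}
There is a contraction in $\cl A$ that vanishes on $\cl R$, and hence on
$\cl B$, but does not lie in the point-w* closure of the commutator ideal.
\end{theorem}

\begin{proof}
Take $X=\bb T$. Let $r_k=\pm1$ be the Rudin--Shapiro signs, so that
$|\sum_{k<2^n}r_ke_k|\le2^{(n+1)/2}$. For $n\ge1$ and $0\le k<2^n$, put
$\lambda_{n,k}=8^n+nk$, and define
\[
T=\sum_{n,k}r_kp_{\lambda_{n,k}},\qquad
\Phi^{(n)}(Y)=2^{-n}\sum_{k<2^n}r_kU^{-\lambda_{n,k}}YU^{\lambda_{n,k}}.
\]
Each $\Phi^{(n)}$ is a contraction whose symbol is bounded by
$2^{(1-n)/2}$, and $\ip{\Phi^{(n)}(T)e_0,e_0}=1$. Any cluster point
$\Phi$ therefore vanishes on $\cl R$ and has $\Phi(T)\ne0$.

The gaps between the $\lambda_{n,k}$ tend to infinity. By Lemma
\ref{gaps}, with $X_1$ a point, every singular map sends $T$ into
$\cl K$. So every product of two singular maps annihilates $T$. By (c),
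each element of the commutator ideal is a sum of such products. Hence
everything in its closure annihilates $T$.
\end{proof}

Finally, take $X=\bb T$, and let $\cl C$ be the set of Borel maps
$h:X\to X$ whose composition operator $C_h$ is bounded. By Proposition
\ref{calc}, $\Phi(C_h)=M_kC_h$ with $k=\Gamma(\Phi)(\mathrm{id},h)$. Call
a function $\varphi:X\times X\to\bb C$ a \textbf{pointwise symbol} for
$\Phi$ if, for each $h\in\cl C$, we have $\varphi(s,h(s))=k(s)$ almost
everywhere. The problem posed in \cite{kp} is whether every $\Phi$ has
one. We use Sierpi\'nski's classical arguments about the failure of
Fubini's theorem for nonmeasurable functions.

\begin{theorem}\label{zfc}
The existence of pointwise symbols is independent of ZFC.
\begin{enumerate}
\item[(i)] Under the continuum hypothesis there is a homomorphism
$\cl A\to\ell^\infty(X\times X)$ that sends each $\Phi$ to a pointwise
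symbol for $\Phi$.
\item[(ii)] Suppose that there is a non-null set $A\subseteq\bb T$ such
that $\bb T$ is not the union of $|A|$ null sets. Then some contraction
in $\cl A$ has no pointwise symbol.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis of (ii) holds in the random real model \cite{bj}, so it
suffices to prove (i) and (ii).

For (i), enumerate $\cl C$ as $(h_\alpha)_{\alpha<\omega_1}$. By von
Neumann's lifting theorem there is a homomorphism $\Lambda$ that selects
a bounded representative of each element of $L^\infty(X)$. Put
\[
\varphi_\Phi(s,t)=\Lambda\bigl(\Gamma(\Phi)(\mathrm{id},h_\alpha)\bigr)(s),
\]
where $\alpha$ is least with $h_\alpha(s)=t$. This is linear and
multiplicative in $\Phi$. Now fix $\alpha$. For each of the countably
many $\beta<\alpha$, the functions $\Gamma(\Phi)(\mathrm{id},h_\beta)$
and $\Gamma(\Phi)(\mathrm{id},h_\alpha)$ agree almost everywhere on
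$\{h_\beta=h_\alpha\}$. Hence $\varphi_\Phi$ is a pointwise symbol.

For (ii), Dirichlet's approximation theorem gives a net of integers
$n_i\to\infty$ with $e_{n_i}(a)\to1$ for every $a\in\bb T$. Let $\Phi$ be
a cluster point of the maps $Y\mapsto U^{n_i}YU^{-n_i}$, whose symbols
are $e_{n_i}(s-t)$. Then $\Gamma(\Phi)(\mathrm{id},h)$ equals $1$ when
$h(s)=s+a$. By the Riemann--Lebesgue lemma, it equals $0$ when
$h(s)=b-s$.

Suppose that $\varphi$ is a pointwise symbol for $\Phi$. For each $a\in A$
the set $\{2s+a:\varphi(s,s+a)\ne1\}$ is null, so some $b$ lies in none
of these sets. If $b-2s=a\in A$, then $\varphi(s,b-s)=\varphi(s,s+a)=1$.
The set of such $s$ is not null, since $s\mapsto b-2s$ maps it onto $A$.
This contradicts the fact that $\varphi(s,b-s)=0$ almost everywhere.
\end{proof}

\end{document}
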